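\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\rm M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\title{Strong $\pi$-regularity of matrix rings over simple regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each positive integer $n$ we construct a simple unit-regular ring $R$ for which the following conditions on a positive integer $m$ are equivalent: (1) $\M_m(R)$ is strongly $\pi$-regular. (2) $\M_m(R)$ is strongly clean. (3) Every injective endomorphism of an $m$-generated right $R$-module is surjective. (4) $m\le n$. Hence neither strong $\pi$-regularity nor strong cleanness is a Morita invariant of von Neumann regular rings, even of simple ones. (The ring $R$ may be taken to be an algebra over any countable field of characteristic zero.) A variant of the construction gives a simple unit-regular ring over which all finitely generated right modules are co-Hopfian, although some cyclic right module is not Hopfian.
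\end{abstract}

\bigskip

The subject of this article is the following question. If a von Neumann regular ring $R$ is strongly $\pi$-regular, must the matrix rings $\M_m(R)$ be strongly $\pi$-regular? For rings in general the answer is known to be negative, by an example which depends on a nonzero nil radical. As far as we know, the regular case has remained open. We show that the answer is negative for regular rings as well, that the ring may be taken simple, and that the first failure may occur at any prescribed matrix size. The main tool is Proposition \ref{key}, which adjoins operators of finite rank to a field of rational functions in $N$ variables in such a way that the matrix rings of size less than $N$ are strongly $\pi$-regular and the others are not even strongly clean. A limit process turns these rings into simple ones and gives our main result, Theorem \ref{main}. At the end of the article we use the same process to separate the Hopfian and co-Hopfian conditions over simple regular rings.

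We first fix terminology; \cite{G} is a general reference. Rings have an identity, $\N=\{1,2,\dots\}$, and $K$ always denotes a countable field of characteristic zero. We write $J_r$ for the $r\times r$ matrix all of whose entries are $1$, and $a\oplus a'$ for a block diagonal matrix.

\begin{definition}
Let $R$ be a ring.

(1) $R$ is (von Neumann) {\it regular} if for each $a\in R$ there is $b\in R$ with $aba=a$. It is {\it unit-regular} if $b$ can always be chosen to be a unit.

(2) An element $a\in R$ is {\it strongly $\pi$-regular} if $a^k\in a^{k+1}R\cap Ra^{k+1}$ for some $k\in\N$. It is {\it strongly clean} if $a=f+u$ for an idempotent $f$ and a unit $u$ which commute. The ring has either property if all its elements do.

(3) A module is {\it co-Hopfian} (resp. {\it Hopfian}) if its injective (resp. surjective) endomorphisms are automorphisms.
\end{definition}

We use the following known facts.

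\smallskip

(a) Matrix rings over a regular ring are regular. If $I$ is an ideal of $R$ and both $I$ and $R/I$ are regular, then so is $R$ \cite[Chapter 1]{G}.

(b) If each $a\in R$ satisfies $a^k\in a^{k+1}R$ for some $k$, then $R$ is strongly $\pi$-regular \cite{D}.

(c) Strongly $\pi$-regular rings are strongly clean \cite{BM}, \cite{N}.

(d) A regular, strongly $\pi$-regular ring is unit-regular \cite{GM}; see also \cite{A}.

\smallskip

Interest in our question comes from a theorem of Armendariz, Fisher and Snider \cite{AFS}: all finitely generated $R$-modules are co-Hopfian exactly when all the rings $\M_m(R)$ are strongly $\pi$-regular. These conditions hold for regular rings whose primitive factor rings are artinian (see \cite{AFS} and \cite[Chapter 6]{G}), and clearly for direct limits of semisimple artinian rings. On the other hand, Rowen \cite{R} and Ced\'o and Rowen \cite{CR} produced a local ring with locally nilpotent radical whose $2\times2$ matrix ring is not strongly $\pi$-regular.

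The situation for strong cleanness is similar. Nicholson \cite{N} asked whether it is a Morita invariant, and whether it holds in all unit-regular rings. Wang and Chen \cite{WC} answered the first question negatively by means of the local ring ${\mathbb Z}_{(2)}$, which is not regular. Nielsen and \v{S}ter \cite{NS} answered the second negatively.

Our basic rings are extensions of a field by an ideal of operators of finite rank. Regular rings of this shape go back to Bergman (see \cite[Example 4.26]{G}). What matters here is the choice of the functional $\lambda$ below.

\begin{definition}\label{defT}
Let $D$ be a field extension of $K$ of infinite dimension, and let $\lambda:D\to K$ be $K$-linear with $\lambda(1)=1$. We identify each $d\in D$ with multiplication by $d$, and let $e\in{\rm End}_K(D)$ be the operator $v\mapsto\lambda(v)1$. We denote by $T(D,\lambda)$ the subalgebra of ${\rm End}_K(D)$ generated by $D$ and $e$.
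\end{definition}

We have
\begin{equation}\label{rel}
ede=\lambda(d)e\qquad(d\in D).
\end{equation}
So $T(D,\lambda)=D+DeD$, where the ideal $DeD$ of finite sums $\sum b_iec_i$ consists of operators of finite rank over $K$.

\begin{lemma}\label{basic}
Let $T=T(D,\lambda)$.

(1) $T=D\oplus DeD$, and $T$ is the $K$-algebra obtained by freely adjoining $e$ to $D$ subject to the relations {\rm(\ref{rel})}.

(2) If $0\ne t\in T$, then $ctde=e$ for some $c,d\in D$.

(3) $T$ is regular.
\end{lemma}

\begin{proof}
Since $D$ is a field and $\lambda\neq0$, the bilinear form $(c,b)\mapsto\lambda(cb)$ is nondegenerate.

(1) In the algebra defined by (\ref{rel}), every element has the form $d+\sum b_iec_i$ with the $b_i$ linearly independent over $K$. Suppose such an element acts as zero on $D$. Then multiplication by $d$ has finite rank, so $d=0$. It follows that $\lambda(c_iD)=0$, and so $c_i=0$, for each $i$.

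(2) Choose $d\in D$ with $t(d)\ne0$, and put $c=t(d)^{-1}$.

(3) Write an element of $DeD$ as $t=\sum b_iec_i$ with both families $(b_i)$ and $(c_i)$ linearly independent over $K$. By nondegeneracy there are $b_j',c_j'\in D$ with $\lambda(c_ib_j')=\lambda(c_j'b_i)=\delta_{ij}$. Then $t'=\sum b_j'ec_j'$ satisfies $tt't=t$. As $T/DeD\cong D$, fact (a) applies.
\end{proof}

Every $a\in\M_m(T)$ can be written as $a=A+BeC$, where $A$, $B$, $C$ are matrices over $D$ of sizes $m\times m$, $m\times r$, $r\times m$ for some $r$. Let $z$ be a central indeterminate. The matrix $A-z$ is invertible over the Laurent series field $D((z))$. Applying $\lambda$ to each coefficient of each entry, we define
$$\Delta_\lambda(A,B,C)=\det\big(I_r+\lambda(C(A-z)^{-1}B)\big)\in K((z)).$$
This is a formal version of the Weinstein--Aronszajn determinant of perturbation theory \cite[Chapter IV]{K}. The next lemma is the algebraic form of the classical link between poles of the resolvent and finite ascent and descent.

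\begin{lemma}\label{det}
If $\Delta_\lambda(A,B,C)\ne0$, then $a=A+BeC$ is strongly $\pi$-regular in $\M_m(T)$.
\end{lemma}

\begin{proof}
We work with matrices over $T((z))$. Put $P=(A-z)^{-1}Be$, $Q=eC$ and $H=\lambda(C(A-z)^{-1}B)$. Then $a-z=(A-z)(I_m+PQ)$, and $QP=He$ by (\ref{rel}). The matrix
$$I_r+QP=(1-e)I_r+(I_r+H)e$$
is invertible, because $I_r+H$ is invertible over $K((z))$. Hence $I_m+PQ$ has the inverse $I_m-P(I_r+QP)^{-1}Q$.

So $a-z$ has an inverse $\sum_{i\ge-k}a_iz^i$, with $k\in\N$ and $a_i\in\M_m(T)$. Comparing coefficients gives $aa_0=1+a_{-1}$, and $aa_i=a_{i-1}$ for $i<0$, where $a_{-k-1}=0$. Thus $a^ka_{-1}=0$, and so $a^{k+1}a_0=a^k$. Symmetrically, $a_0a^{k+1}=a^k$.
\end{proof}

From now on $D_N=K(x_1,\dots,x_N)$ is the field of rational functions in $N$ variables. For $g\in K(x)$ we put
$$\tau_N(g)=\frac1N\big(g(x_1)+\dots+g(x_N)\big)\in D_N.$$
The map $\tau_N$ is injective: if $\tau_N(g)=0$ then $g(x_1)\in K(x_2,\dots,x_N)$, so $g$ is constant, and then $g=\tau_N(g)=0$.

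The following lemma is responsible for the threshold in our results. We prove it by Abel's method of turning a functional equation into a differential equation.

\begin{lemma}\label{abel}
Let $K\subseteq F\subseteq D_N$ be a field of transcendence degree less than $N$ over $K$, and let $V$ be a finite dimensional $F$-subspace of $D_N$. Then $\{g\in K(x)\mid\tau_N(g)\in V\}$ is finite dimensional over $K$.
\end{lemma}

\begin{proof}
Given a derivation $\delta$ of $D_N$ and finitely many elements of $D_N$, there is a monic differential operator $\delta^r+d_{r-1}\delta^{r-1}+\dots+d_0$, with $d_i\in D_N$, which kills them all. Indeed, if $L'$ kills all but one of them and sends the remaining one to $w\ne0$, then $(\delta-\delta(w)/w)L'$ kills them all. Any such operator is linear over $\ker\delta$.

Since $D_N$ is transcendental over $F$ and the characteristic is zero, there is a nonzero derivation $\delta$ of $D_N$ which vanishes on $F$. After renumbering the variables we may assume $\delta(x_1)\ne0$. Choose a monic operator $L$ in $\delta$, of order $r$ say, with $L(V)=0$. By the chain rule there are $c_{ij}\in D_N$, independent of $g$, such that
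$$L(g(x_j))=\sum_{i=0}^rc_{ij}\,g^{(i)}(x_j),\qquad c_{r1}=\delta(x_1)^r\ne0.$$
So if $\tau_N(g)\in V$, then
$$\sum_{i=0}^rc_{i1}\,g^{(i)}(x_1)=-\sum_{j=2}^N\sum_{i=0}^rc_{ij}\,g^{(i)}(x_j).$$

Now let $\partial=\partial/\partial x_1$, and choose a monic operator $L_1$ in $\partial$ which kills every $c_{ij}$ with $j\ge2$. It is linear over $K(x_2,\dots,x_N)$, so it kills the right hand side. Hence $g(x_1)$ is killed by the nonzero operator $L_1\circ\sum_ic_{i1}\partial^i$, which does not depend on $g$. If this operator has order $\rho$, then any $\rho+1$ of its solutions in $K(x_1)$ have zero Wronskian, and are therefore linearly dependent over $K$.
\end{proof}

\begin{definition}\label{adm}
Let $G\subseteq K(x)$ be the $K$-space with basis $\{1\}\cup\{x^{-k},(x-1)^{-k}\mid k\in\N\}$. Let $\varepsilon:G\to K$ be the linear map which takes the value $1$ on $1$, $x^{-1}$ and $(x-1)^{-1}$, and the value $0$ on the other basis elements. A $K$-linear map $\lambda:D_N\to K$ is {\it admissible} if $\lambda(\tau_N(g))=\varepsilon(g)$ for all $g\in G$. For such a map we define
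$$a_N=\diag(x_1,\dots,x_N)-\frac1NJ_Ne\ \in\ \M_N(T(D_N,\lambda)).$$
\end{definition}

Admissible maps exist because $\tau_N$ is injective, and they satisfy $\lambda(1)=1$.

\begin{example}
Let $N=1$. Then $a_1=x-e$ acts on $K(x)$ by
$$\cdots\mapsto x^{-3}\mapsto x^{-2}\mapsto x^{-1}\mapsto0.$$
The kernels of its powers increase strictly, so $T(D_1,\lambda)$ is not strongly $\pi$-regular for any admissible $\lambda$. For larger $N$ a similar chain occurs in the columns of length $N$. It arises from a condition on sums over all $N$ variables, and Lemma \ref{abel} will show that smaller matrices detect only a finite part of this condition.
\end{example}

One more piece of notation is needed. By a {\it coordinate ring} in $D_N$ we mean a subalgebra $\cO=K[x_1,\dots,x_N][1/q]$ with $q$ a nonzero polynomial. Each $p\in K^N$ with $q(p)\ne0$ gives an evaluation homomorphism $\ev_p:\cO\to K$. Since $K$ is infinite, no nonzero element of $\cO$ is killed by all of these. Therefore:

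\smallskip

(e) Every linear functional on a finite dimensional subspace of $\cO$ is the restriction of a finite linear combination of evaluations.

\begin{proposition}\label{key}
Let $N\in\N$.

(1) Let $\lambda_0:D_N\to K$ be admissible, and let $W_0$ be a finite dimensional $K$-subspace of $D_N$. Then there is an admissible $\lambda$ which agrees with $\lambda_0$ on $W_0$, such that $\M_m(T(D_N,\lambda))$ is strongly $\pi$-regular for all $m<N$.

(2) Let $\lambda$ be any admissible map, and let $a'$ be a (possibly empty) square matrix over $T(D_N,\lambda)$. Then $a_N\oplus a'$ is not strongly clean.
\end{proposition}

\begin{proof}
(1) Put $D=D_N$ and $U=\tau_N(G)$. Enumerate the elements of $D$, and also the triples $(A,B,C)$ of matrices over $D$ of sizes $m\times m$, $m\times r$, $r\times m$ with $m<N$. We construct admissible maps $\lambda_i$ and finite dimensional subspaces $W_0\subseteq W_1\subseteq\cdots$ such that:

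\smallskip

(i) $\lambda_{i+1}$ agrees with $\lambda_i$ on $W_i$, and $W_{i+1}$ contains the $i$th element of $D$;

(ii) if $(A,B,C)$ is the $i$th triple, then $\Delta_\lambda(A,B,C)\ne0$ for every $\lambda$ which agrees with $\lambda_{i+1}$ on $W_{i+1}$.

\smallskip

\noindent Once this is done, the $\lambda_i$ stabilize at each element of $D$. Their limit $\lambda$ is admissible, and it has the required property by Lemma \ref{det}.

Suppose $\lambda_i$ and $W_i$ are given, and let $(A,B,C)$ be the $i$th triple. Let $E$ be the $K$-span of the coefficients of the entries of the Laurent series
$$C(A-z)^{-1}B=\chi(z)^{-1}\,C\,{\rm adj}(A-z)\,B,\qquad\chi(z)=\det(A-z).$$
The coefficients of $\chi$ generate over $K$ a field $F$ of transcendence degree at most $m<N$. Since $\chi(z)^{-1}\in F((z))$ and $C\,{\rm adj}(A-z)\,B$ is a polynomial in $z$, the space $E+W_i$ lies in a finite dimensional $F$-subspace $V$ of $D$. By Lemma \ref{abel}, $U\cap V$ is finite dimensional over $K$. Hence so is
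$$Y=E\cap(U+W_i)\subseteq(U\cap V)+W_i.$$

Choose a coordinate ring $\cO$ which contains the entries of $A,B,C$ and the inverse of the lowest nonzero coefficient of $\chi$. Then $A-z$ is invertible over $\cO((z))$, and $E\subseteq\cO$. By (e) there is a finite combination $\mu=\sum_pc_p\ev_p$ which agrees with $\lambda_i$ on $Y$. So there is a linear map $\lambda_{i+1}:D\to K$ which agrees with $\mu$ on $E$ and with $\lambda_i$ on $U+W_i$. It is admissible, and
$$\Delta_{\lambda_{i+1}}(A,B,C)=\det\Big(I_r+\sum_pc_p\,C(p)\,(A(p)-z)^{-1}B(p)\Big).$$
The right hand side is the expansion at $z=0$ of a rational function in $K(z)$ whose value at $z=\infty$ is $1$. So it has a nonzero coefficient. This coefficient depends on the values of $\lambda_{i+1}$ at only finitely many elements of $E$. We obtain $W_{i+1}$ by adding these elements, and the $i$th element of $D$, to $W_i$.

\medskip

(2) Put $a=a_N\oplus a'$. Matrices over $T(D_N,\lambda)$ act on columns over $D_N$. For $g\in K(x)$, let $[g]$ be the column of the appropriate length with entries $g(x_1),\dots,g(x_N),0,\dots,0$. Since $\lambda$ is admissible,
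$$a[g]=[xg]-\varepsilon(g)[1]\qquad(g\in G).$$
For $\gamma\in\{0,1\}$ and $k\in\N$ put $v_{\gamma,k}=[(x-\gamma)^{-k}]$. The displayed formula gives $(a-\gamma)v_{\gamma,1}=0$, and $(a-\gamma)v_{\gamma,k}=v_{\gamma,k-1}$ for $k\ge2$. Thus $(a-\gamma)^kv_{\gamma,k}=0$.

Suppose that $a=f+u$, where the idempotent $f$ commutes with the unit $u$. Put $f_0=1-f$ and $f_1=f$. Then $(a-\gamma)f_\gamma=uf_\gamma$, so that
$$u^kf_\gamma v_{\gamma,k}=f_\gamma(a-\gamma)^kv_{\gamma,k}=0.$$
Hence $f_\gamma v_{\gamma,k}=0$ for all $k$.

By Lemma \ref{basic}(1), $f_\gamma$ is the sum of a matrix $F_\gamma$ over $D_N$ and an operator of finite rank, and $F_0+F_1=I$. For fixed $\gamma$, the columns $F_\gamma v_{\gamma,k}$ $(k\in\N)$ therefore lie in a finite dimensional $K$-space. In particular their entries have poles of bounded order along $x_1=\gamma$. If $\eta_j$ denotes the $j$th column of $F_\gamma$, then
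$$F_\gamma v_{\gamma,k}=(x_1-\gamma)^{-k}\eta_1+\sum_{j=2}^N(x_j-\gamma)^{-k}\eta_j.$$
The terms with $j\ge2$ have poles of bounded order along $x_1=\gamma$, and so $\eta_1=0$. Thus the first columns of $F_0$ and $F_1$ both vanish, which contradicts $F_0+F_1=I$.
\end{proof}

Taking $N=n+1$ in Proposition \ref{key} already gives a regular ring $T$ such that $\M_m(T)$ is strongly $\pi$-regular for $m\le n$ and is not strongly clean for $m>n$. However, $T$ has the proper ideal $D_NeD_N$.

To remove this ideal we repeatedly add finite dimensional blocks, built from point evaluations, in which $e$ does not vanish. Adding small blocks of point evaluations is Goodearl's device for producing simple limits of $C^*$-algebras \cite{G3}. In our setting the new blocks increase the matrix size, which must stay below the threshold of Proposition \ref{key}. We compensate by increasing the number of variables at the same time.

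\subsection*{The Model Construction}

Fix $n\in\N$. Let $\cF=K\langle y_1,y_2,\dots\rangle$ be the free algebra, let $\cF_t$ be the subalgebra generated by $y_1,\dots,y_t$, and put
$$b=\diag(y_1,\dots,y_{n+1})-\frac1{n+1}J_{n+1}\,y_{n+2}\ \in\ \M_{n+1}(\cF).$$

\begin{definition}\label{model}
Let $t\ge n+2$. A {\it model} on $\cF_t$ is a $K$-algebra homomorphism $\pi:\cF_t\to\M_k(T)$, where $T=T(D_N,\lambda)$, with the following properties.

(1) $\lambda$ is admissible, and $\M_m(T)$ is strongly $\pi$-regular for all $m<N$.

(2) $nk<N$, and $N=(n+1)s$ for an integer $s\le k$.

(3) The variables of $D_N$ can be labelled $x_{i,l}$ ($1\le i\le n+1$, $1\le l\le s$) so that
$$\pi(y_i)=\diag(x_{i,1},\dots,x_{i,s})\oplus*\quad(1\le i\le n+1),\qquad\pi(y_{n+2})=\frac1sJ_se\oplus*.$$
Here each $*$ stands for some matrix of size $k-s$.
\end{definition}

By Proposition \ref{key}(1) there is a model on $\cF_{n+2}$ with $k=s=1$ and $N=n+1$. A model on $\cF_t$ remains a model when it is extended to further generators in any way.

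For any model, the ring $\M_k(T)$ is regular, and $\M_n(\M_k(T))$ is strongly $\pi$-regular by (1) and (2). By (3), the matrix $\pi(b)$ is conjugate by a permutation matrix to one of the form $a_N\oplus a'$. The same is true of $\pi(b\oplus0)$ for a zero block of any size, so by Proposition \ref{key}(2) none of these matrices is strongly clean.

\begin{proposition}\label{step}
Let $\pi$ be a model on $\cF_t$, let $\cR$ be a finite subset of $\ker\pi$, and let $h\in\cF_t$ satisfy $\pi(h)\ne0$. Then there is a model $\pi':\cF_t\to\M_{k'}(T')$ such that

(1) $\cR\subseteq\ker\pi'$, and

(2) $\pi'(h)$ generates $\M_{k'}(T')$ as a two-sided ideal.
\end{proposition}

\begin{proof}
We keep the notation of Definition \ref{model} for $\pi$. Choose a nonzero entry $\pi(h)_{\alpha\beta}$ of $\pi(h)$. By Lemma \ref{basic}(2) there are $c,d\in D_N$ with $c\,\pi(h)_{\alpha\beta}\,de=e$.

For a coordinate ring $\cO\subseteq D_N$ and a finite dimensional subspace $W\subseteq\cO$ containing $1$, let $S(\cO,W)$ be the $K$-algebra obtained by freely adjoining $e$ to $\cO$ subject to
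\begin{equation}\label{relW}
ewe=\lambda(w)e\qquad(w\in W).
\end{equation}
By Lemma \ref{basic}(1), $T$ is the direct limit of these algebras. Lift $\pi(y_1),\dots,\pi(y_t)$ to matrices over one of them, keeping the block forms and the first blocks displayed in Definition \ref{model}(3). Then enlarge $\cO$ and $W$ so that finitely many given equations, valid in $T$, already hold. In this way we obtain $S=S(\cO,W)$, with $c,d\in\cO$, and a homomorphism $\tilde\pi:\cF_t\to\M_k(S)$ such that
\begin{equation}\label{lift}
\tilde\pi(\cR)=0,\qquad c\,\tilde\pi(h)_{\alpha\beta}\,de=e.
\end{equation}
We now define two representations of $S$.

\smallskip

By (e) there is a combination $\sum_{j=1}^rc_j\ev_{p_j}$ which agrees with $\lambda$ on $W$. For $o\in\cO$ put $\sigma(o)=\diag(o(p_1),\dots,o(p_r))$, and let $\sigma(e)$ be the $r\times r$ matrix each of whose rows is $(c_1,\dots,c_r)$. For $w\in W$ we have
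$$\sigma(e)\sigma(w)\sigma(e)=\Big(\sum_jc_jw(p_j)\Big)\sigma(e)=\lambda(w)\sigma(e).$$
So $\sigma$ defines a homomorphism $S\to\M_r(K)$. Moreover $\sigma(e)\ne0$, since $\sum_jc_j=\lambda(1)=1$.

\smallskip

As $nk<N$, we may choose $\ell\in\N$ with
\begin{equation}\label{size}
n(k\ell+kr)<N\ell.
\end{equation}
Divide the variables of $D_{N\ell}$ into $\ell$ sets of size $N$. This gives $\ell$ embeddings $v\mapsto v^{(j)}$ of $D_N$ in $D_{N\ell}$. Put $\bar v=\frac1\ell\sum_{j=1}^\ell v^{(j)}$.

The $K$-linear map $v\mapsto\bar v$ is injective, by the argument given for $\tau_N$, and it takes $\tau_N(g)$ to $\tau_{N\ell}(g)$. Hence there is an admissible $\lambda_0':D_{N\ell}\to K$ with $\lambda_0'(\bar v)=\lambda(v)$ for all $v\in D_N$. By Proposition \ref{key}(1) there is an admissible $\lambda'$ such that
$$\lambda'(\bar w)=\lambda(w)\qquad(w\in W),$$
and such that $T'=T(D_{N\ell},\lambda')$ has strongly $\pi$-regular matrix rings in all sizes less than $N\ell$. Let $e'$ be the distinguished idempotent of $T'$, and put
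$$\iota(o)=\diag(o^{(1)},\dots,o^{(\ell)})\quad(o\in\cO),\qquad\iota(e)=\frac1\ell J_\ell e'.$$
For $w\in W$ we have $\iota(e)\iota(w)\iota(e)=\lambda'(\bar w)\iota(e)=\lambda(w)\iota(e)$. So $\iota$ respects (\ref{relW}), and defines a homomorphism $S\to\M_\ell(T')$.

\smallskip

Regard $K$ as the scalars of $T'$, put $k'=k\ell+kr$, and define $\pi':\cF_t\to\M_{k'}(T')$ by
$$\pi'(y)=\iota(\tilde\pi(y))\oplus\sigma(\tilde\pi(y)),$$
where $\iota$ and $\sigma$ are applied to each entry. Applying $\iota$ to $\diag(x_{i,1},\dots,x_{i,s})$ gives the diagonal matrix of the $s\ell$ variables $x_{i,l}^{(j)}$, and applying it to $\frac1sJ_se$ gives $\frac1{s\ell}J_{s\ell}e'$. Together with (\ref{size}), this shows that $\pi'$ is a model, with $N$ and $s$ replaced by $N\ell$ and $s\ell$.

Statement (1) follows from (\ref{lift}). Since $\sigma(e)\ne0$, equation (\ref{lift}) also shows that $\sigma(\tilde\pi(h)_{\alpha\beta})\ne0$. So some entry of $\pi'(h)$ is a nonzero element of $K$, and (2) follows.
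\end{proof}

The last ingredient is the fixed-size form of the theorem of \cite{AFS} mentioned above. We include the short argument.

\begin{lemma}\label{cohopf}
Let $R$ be a ring and $m\in\N$. Then $\M_m(R)$ is strongly $\pi$-regular if and only if every $m$-generated right $R$-module is co-Hopfian.
\end{lemma}

\begin{proof}
Suppose $\M_m(R)$ is strongly $\pi$-regular. An endomorphism $\varphi$ of a quotient $M$ of $R^m$ lifts to some $a\in\M_m(R)$. If $a^k\in a^{k+1}\M_m(R)$, then $\varphi^k(M)=\varphi^{k+1}(M)$. For injective $\varphi$ this gives $M=\varphi(M)$.

Conversely, let $a\in\M_m(R)$, and let $L$ be the submodule of $R^m$ consisting of the columns killed by some power of $a$. Then $a$ induces an injective endomorphism of $R^m/L$, which by hypothesis is surjective. So $1=ac+d$ for some $c,d\in\M_m(R)$ with the columns of $d$ in $L$. For large $k$ we get $a^k=a^{k+1}c$. Now apply fact (b).
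\end{proof}

The models can now be assembled into a single ring.

\begin{theorem}\label{main}
Let $K$ be a countable field of characteristic zero, and let $n\in\N$. There is a countable simple unit-regular $K$-algebra $R$ for which the following conditions on $m\in\N$ are equivalent.

(1) $\M_m(R)$ is strongly $\pi$-regular.

(2) $\M_m(R)$ is strongly clean.

(3) Every $m$-generated right $R$-module is co-Hopfian.

(4) $m\le n$.
\end{theorem}

\begin{proof}
Enumerate $\M_n(\cF)$ as $H_0,H_1,\dots$. We construct models $\pi_j$ on algebras $\cF_{t_j}$, with $t_0\le t_1\le\cdots$, and finite sets $\cR_0\subseteq\cR_1\subseteq\cdots$ with $\cR_j\subseteq\ker\pi_j$. Let $\pi_0$ be any model, and let $\cR_0=\emptyset$.

Given $\pi_j$ and $\cR_j$, first extend $\pi_j$ to a model $\pi$ whose domain contains the entries of $H=H_j$. Let $h$ be the $(1,1)$ entry of $H$. We then carry out three steps. In each of them, a ``new generator'' is the next unused $y_i$, and the model is extended to it as indicated.

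\smallskip

(i) If $\pi(h)=0$, we add $h$ to $\cR_j$. Otherwise we use Proposition \ref{step} to replace $\pi$ by a model which still kills $\cR_j$, and in whose target ring $\pi(h)$ generates the unit ideal. We then map finitely many new generators $u_i,v_i$ to elements chosen so that $\sum_iu_ihv_i-1$ is killed, and we add this relation.

(ii) The target of $\pi$ is regular. We map a new generator $w$ to an element chosen so that $hwh-h$ is killed, and we add this relation.

(iii) The matrix $\pi(H)$ is strongly $\pi$-regular. So for some $\nu\in\N$ we can map two $n\times n$ matrices $Z,Z'$ of new generators in such a way that the entries of $H^\nu-H^{\nu+1}Z$ and $H^\nu-Z'H^{\nu+1}$ are killed. We add these entries as relations.

\smallskip

\noindent The resulting model and set of relations are $\pi_{j+1}$ and $\cR_{j+1}$.

Let $R$ be the quotient of $\cF$ by the ideal generated by $\bigcup_j\cR_j$. An element of this ideal involves only finitely many generators and relations. Therefore:

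\smallskip

($*$) If an element of $\cF$ vanishes in $R$, then it is killed by $\pi_j$ for all large $j$.

\smallskip

\noindent In particular $R\ne0$. Every element of $\cF$ occurs as the $(1,1)$ entry of some $H_j$. So $R$ is simple by (i) and regular by (ii), and $\M_n(R)$ is strongly $\pi$-regular by (iii).

\medskip

(4) $\Rightarrow$ (1). For $m\le n$ the ring $\M_m(R)$ is a corner $f\M_n(R)f$. If $a$ lies in this corner and $a^\nu=a^{\nu+1}c$, then $a^\nu=a^{\nu+1}(fcf)$, and similarly on the other side. So $\M_m(R)$ is strongly $\pi$-regular. The case $m=1$, together with fact (d), shows that $R$ is unit-regular.

\medskip

(1) $\Leftrightarrow$ (3) is Lemma \ref{cohopf}, and (1) $\Rightarrow$ (2) is fact (c).

\medskip

(2) $\Rightarrow$ (4). Let $m>n$, put $b'=b\oplus0\in\M_m(\cF)$, and suppose that the image of $b'$ in $\M_m(R)$ is strongly clean. Then there are $f,v\in\M_m(\cF)$ for which the equations
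$$f^2=f,\qquad fb'=b'f,\qquad(b'-f)v=v(b'-f)=1$$
hold over $R$. By ($*$) they hold after applying $\pi_j$, for large $j$. So $\pi_j(b')$ is strongly clean, and we saw after Definition \ref{model} that this is false for every model.
\end{proof}

As a first consequence, $\M_{n+1}(R)$ is a simple unit-regular ring which is not strongly clean. Thus the negative answer of \cite{NS} to Nicholson's second question persists for simple rings, and for rings Morita equivalent to a strongly $\pi$-regular ring.

\medskip

We turn to surjective endomorphisms. Over a regular ring with artinian primitive factors, finitely generated modules are both Hopfian and co-Hopfian \cite{AFS}. Our second theorem shows that over simple regular rings the latter property does not force the former. The non-Hopfian module comes from an infinite ascending chain of the kind studied by Goodearl in \cite{G2}.

\begin{theorem}\label{hopf}
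Let $K$ be a countable field of characteristic zero. There is a simple unit-regular $K$-algebra $R$ such that

(1) every finitely generated right $R$-module is co-Hopfian, and

(2) some cyclic right $R$-module is not Hopfian.
\end{theorem}

\begin{proof}
In the proof of Proposition \ref{key}(1), the bound $m<N$ served only to show that $Y=E\cap(U+W_i)$ is finite dimensional. This is automatic if $U$ is replaced by $K$, and admissibility by the condition $\lambda(1)=1$. So the same proof gives a linear map $\lambda:K(x)\to K$ with $\lambda(1)=1$ such that all matrix rings over $T=T(K(x),\lambda)$ are strongly $\pi$-regular.

For the present proof, call a homomorphism $\pi:\cF_t\to\M_k(T)$ a model if
$$\pi(y_1)=x\oplus*,\qquad\pi(y_2)=x^{-1}\oplus*,\qquad\pi(y_3)=e\oplus*,$$
with no restriction on $k$. Proposition \ref{step} holds for these models. The proof is the same, except that we take $T'=T$, $\ell=1$, and let $\iota:S\to T$ be the canonical map.

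Now repeat the construction of Theorem \ref{main}. Start from the model with $k=1$ and from $\cR_0=\{y_1y_2-1,\ y_2y_1-1\}$, and let the $H_j$ run through the square matrices of all sizes over $\cF$. We obtain a simple regular algebra $R$ which satisfies ($*$), and all of whose matrix rings are strongly $\pi$-regular. By fact (d) $R$ is unit-regular, and Lemma \ref{cohopf} gives (1).

For (2), let $L=\sum_{i\ge0}y_1^iy_3R$. Since $y_1$ is a unit of $R$ and $y_1L\subseteq L$, left multiplication by $y_1$ induces a surjective endomorphism of $R/L$. It kills the coset of $y_2y_3$, so it suffices to show that $y_2y_3\notin L$.

Suppose that $y_2y_3=\sum_iy_1^iy_3r_i$ in $R$. By ($*$) this equation holds in some model. Taking $(1,1)$ entries there, we get $x^{-1}e=\sum_ix^iet_i$ with $t_i\in T$. Applying both sides to $1\in K(x)$ gives
$$x^{-1}=\sum_i\lambda(t_i(1))\,x^i\in K[x],$$
a contradiction.
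\end{proof}

We comment on the hypotheses on $K$. Countability is used in the enumerations in Proposition \ref{key} and Theorem \ref{main}. Characteristic zero is essential to Lemma \ref{abel}: in characteristic $p$ the sums $x_1^{p^i}+\dots+x_N^{p^i}$ all lie in the field $K(x_1+\dots+x_N)$. We make no claim about algebras over uncountable fields or in positive characteristic.

Finally, the case $n=1$ of Theorem \ref{main} answers the question with which we began, together with its counterpart for strong cleanness.

\begin{corollary}
There is a simple unit-regular ring $R$ which is strongly $\pi$-regular, and for which $\M_2(R)$ is not strongly clean. Consequently, neither strong $\pi$-regularity nor strong cleanness is a Morita invariant in the class of simple von Neumann regular rings.
\end{corollary}

\end{document}
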